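\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Merkle puzzles from overlapping checks and public channel cryptography with $n^2/\log n$ quantum security}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By planting sums in a random oracle and letting them overlap along an expander, we construct a two-message version of Merkle's puzzles in which two classical parties make $n$ queries each and always agree on a key. A quantum eavesdropper with $cn^2/(\lambda+\log n)$ queries distinguishes this key from a random string with advantage at most $2^{-\lambda}$. The best earlier result lost a high power of $\log n$ and concerned only key recovery with constant probability. We also give matching attacks. For keys of at least $\lambda+\log n$ bits, the new bound is optimal up to a constant among all protocols with nonadaptive queries, and among all two-message protocols with perfect agreement.
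\end{abstract}

\maketitle

\textbf{Merkle's puzzles let two parties agree on a secret over a public channel using only a symmetric primitive. The margin is modest: work $n$ for the parties against work $n^2$ for an eavesdropper. A quantum computer removes the margin of the original scheme, and the known repairs restore it only up to several logarithmic factors. This paper determines, for two broad classes of protocols, how much of it can be kept. The answer is $n^2/\log n$, and it is reached by puzzles that share their secret pieces with one another. If the eavesdropper's advantage must be smaller than $1/n$, a quantum computer helps her by at most a constant factor.}

\section{Introduction}

Wang, Zhan, Gong and Lai \cite{WZGL} built a cipher from coupled chaotic maps and used it to implement Merkle's puzzles \cite{Merkle}. Their transmitter sends about $n$ sessions, each encrypted under one of about $n$ keys. The receiver breaks one session and returns part of its plaintext. Provided that the cipher has no exploitable structure, they argue, an eavesdropper needs about $n^2$ trials. Even under this proviso the scheme has two weaknesses. An eavesdropper with $q$ trials succeeds with probability about $q/n^2$, which is never negligible. Moreover, Grover's search \cite{Grover} over the pairs of a session and a key breaks it in $O(n)$ trials, as Brassard and Salvail observed for Merkle's original scheme \cite{BS}.

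The standard way to make the proviso precise is to model the primitive as a random oracle and to count queries. In this model Barak and Mahmoody \cite{BM}, improving on Impagliazzo and Rudich \cite{IR}, showed that every classical $n$-query protocol is broken with $O(n^2)$ queries. Biham, Goren and Ishai \cite{BGI} studied how to make the advantage of a classical eavesdropper negligible.

Protecting classical parties against a quantum eavesdropper has proved harder. Brassard \emph{et al.} \cite{BHKKLS} obtained the first superlinear bound, and Belovs \emph{et al.} \cite{BBHKLS} reached $n^{3/2-\epsilon}$ by hiding the key in a sum of oracle values. The closest work is that of Bouaziz--Ermann \cite{BE}, who nests two levels of planted sums. He shows that recovering the key with constant probability takes $n^2/\mathrm{polylog}\,n$ quantum queries. With equal arities at the two levels, his stated bounds work out to $n^2/\log^{11-o(1)}n$. He asks whether the polylogarithmic loss can be removed and whether perfect agreement is possible with two messages instead of three. He also notes that indistinguishability of the key needs a further argument.

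Here we construct a two-message protocol with perfect agreement whose key is indistinguishable from random, up to advantage $2^{-\lambda}$, for every quantum eavesdropper with
\begin{equation}
q\le c\,\frac{n^2}{\lambda+\log n} \label{main}
\end{equation}
queries. We then prove that Eq.~(\ref{main}) is optimal in two classes of protocols. These include Merkle's protocol, those of Ref.~\cite{BE}, and the new one. In these classes one factor of $\log n$ must be lost even at constant advantage, and no more.

The paper is organized in the order of the construction. Section II describes the puzzles, and Section III shows that few of their secrets can be found. Section IV gives the protocol. Section V proves its security and presents the matching attacks, and Section VI discusses costs and limitations.

\section{Constructing puzzles that overlap}

The primitive is a uniformly random function $H$ on a finite domain. Alice and Bob have finite, independent private coins, make classical queries, and exchange classical messages. Eve reads the messages and may query $H$ in superposition. Only her number of queries is limited. She also receives a challenge, which is either Bob's $\kappa$-bit key or an independent uniform string. Her \emph{advantage} is the absolute difference between her acceptance probabilities in the two cases. Logarithms are to base 2, and $n$ is sufficiently large throughout.

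As in Refs.~\cite{BBHKLS,BE}, we hide secrets in sums. Quantum walks find a planted sum faster than exhaustive reading unless it has about $\log n$ terms. With disjoint puzzles, Bob must in turn combine about $\log n$ puzzles, so two logarithms are lost. We let the puzzles overlap. Alice can then offer far more puzzles than she makes queries, and Bob needs only a constant number of them.

Fix integers $2\le\Delta\le n$ and $1\le w\le n$, and put
\begin{gather*}
k=16\lceil\log n\rceil,\qquad m=k\lfloor n/k\rfloor,\qquad M=\Delta m/k,\\
\beta=2^{-33},\qquad f=\lfloor\beta m/16k\rfloor,\qquad b=kf .
\end{gather*}
Note that $b=\Theta(n)$. The domain of $H$ consists of $m$ \emph{columns} of $w$ \emph{cells} each. Take $\Delta$ partitions of the columns into groups of size $k$. We call the partitions \emph{layers} and the $M$ groups \emph{checks}. Check $e$ has column set $\Gamma_e$, and for a set $F$ of checks we write $\Gamma(F)=\bigcup_{e\in F}\Gamma_e$.

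\begin{lemma}\label{exp}
The layers can be chosen so that $|\Gamma(F)|\ge\frac78k|F|$ whenever $|F|\le16f$.
\end{lemma}

\begin{proof}
Choose the layers independently and uniformly. Fix $u\le16f$ checks and reveal their $uk\le\beta m$ columns one at a time. Each is uniform among at least $m/2$ possibilities, so it repeats an earlier column with conditional probability at most $2\beta$. The probability of at least $uk/8$ repeats is at most $2^{uk}(2\beta)^{uk/8}=2^{-3uk}$. There are at most $M^u\le2^{uk}$ choices of the checks, and $\sum_{u\ge1}4^{-uk}<1$.
\end{proof}

Fix such layers publicly. Split each oracle answer into fields,
\[
H(x)=\bigl(H_0(x),H_1(x),\dots,H_\Delta(x)\bigr),
\]
with $H_i(x)\in\F_2^g$ for $i\ge1$. The field $H_0$ is reserved for Section IV. If check $e$ lies in layer $i$, let $h_e$ be the restriction of $H_i$ to the columns in $\Gamma_e$. The blocks $h_e$ and $H_0$ are independent and together make up $H$.

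Alice chooses a uniform cell $a_j$ in each column $j$, independently. These cells are \emph{planted}. With $P_e=\{a_j:j\in\Gamma_e\}$, her puzzles are the values
\begin{equation}
\sigma_e=\sum_{x\in P_e}h_e(x). \label{check}
\end{equation}
All $M$ puzzles together cost her $m\le n$ queries. If $g$ is large enough, anyone can recover $P_e$ from $\sigma_e$ by reading the $kw$ cells in the columns of $\Gamma_e$.

\section{Security analysis of the puzzles}

The danger of overlap is that solving some puzzles might make the others cheap. We show that finding a certain constant fraction of the planted cells still takes $\Omega(mw)$ quantum queries, which is the cost of reading the whole oracle.

We view Eve's state as a vector-valued function of the oracle and expand it in characters, as in Zhandry's method \cite{Zhandry}. A query is taken in the equivalent phase form $|x,y\rangle\mapsto(-1)^{y\cdot H(x)}|x,y\rangle$. For a block $h$, write
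\[
\phi=\sum_D\chi_D(h)\,\phi_D,\qquad \chi_D(h)=(-1)^{\sum_xD(x)\cdot h(x)},
\]
where $\phi_D$ does not depend on $h$. For a nonempty set $P$ of cells, the \emph{$P$-weight} of $D$ is the number of $x\in P$ with $D(x)\ne0$. The invisibility of a sum at low weight, used in part (a) below, also underlies the $k$-SUM bound of Belovs and \v{S}palek \cite{BSp}.

\begin{lemma}\label{four}
Let $h$ be uniform and independent of the other variables of $\phi$.

(a) If all terms of $\phi$ have $P$-weight below $|P|/2$, then $\E\|\phi\|^2$ is unchanged by conditioning on $\sum_{x\in P}h(x)=z$, for any $z$.

(b) Let $\Pi$ keep the terms of $P$-weight at most $r$, and let $B$ keep those of weight $r$ or $r+1$. Let $U$ be a query to $h$ followed by a unitary that does not depend on $h$, and put $C=U\Pi-\Pi U$. Then all terms of $C\phi$ have weight $r$ or $r+1$, and $\E\|C\phi\|^2\le\E\|B\phi\|^2$.
\end{lemma}

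\begin{proof}
(a) The conditional expectation equals
\[
\sum_y(-1)^{y\cdot z}\,\E\Bigl[\|\phi\|^2(-1)^{y\cdot\sum_{x\in P}h(x)}\Bigr].
\]
The function $\|\phi\|^2$ contains only characters $\chi_{D+D'}$ whose support misses a point of $P$. Hence only $y=0$ contributes.

(b) A query changes the weight by at most one, and $C=(1-\Pi)U\Pi-\Pi U(1-\Pi)$. The first part acts only on weight $r$ and produces weight $r+1$. The second does the reverse. Both are contractions, and their domains and their ranges are orthogonal.
\end{proof}

\begin{lemma}\label{few}
Let $\rho=2^{-64}$ and $q\le\rho wb/8$. A quantum algorithm that receives all the $\sigma_e$, makes $q$ queries, and outputs at most $q$ cells includes $2b$ or more planted cells in its output with probability at most $4^{-b}$.
\end{lemma}

\begin{proof}
The vector $\sigma$ is uniform and independent of $a=(a_j)$. Given $\sigma$ and $a$, the oracle is uniform subject to Eqs.~(\ref{check}). Fix $\sigma$. For a set $F$ of checks, let $\|\phi\|_F^2=\E\|\phi(H)\|^2$, where $H$ is uniform subject only to the equations of the checks in $F$. Write $\|\cdot\|_*$ when all equations are imposed. We must bound $\E_a\|\Lambda\psi\|_*^2$, where $\psi$ is the final state and $\Lambda$ projects onto outputs with at least $2b$ planted cells.

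Put $r=k/2-2\ge3k/8$. Let $\Pi_e$ and $B_e$ be the projections of Lemma~\ref{four}(b) for $h_e$ and $P_e$, and let $\Pi^F=\prod_{e\notin F}\Pi_e$. Applying Lemma~\ref{four}(a) to one check at a time gives
\begin{equation}
\|\Pi^F\phi\|_*=\|\Pi^F\phi\|_F\le\|\phi\|_F. \label{transfer}
\end{equation}

\emph{Expansion into histories.} A query is a product of commuting phase operators, one for each block. Hence $\psi=U_N\cdots U_1\psi_0$ with $N=qM\le n^4\le2^k$. Here $\psi_0$ does not depend on the oracle, and $U_t$ is a query to a single block $h_{e(t)}$ followed by a unitary that depends on no $h_e$. That unitary is the identity except at the end of a full query. With $C_t=U_t\Pi_{e(t)}-\Pi_{e(t)}U_t$,
\begin{equation}
U_t\Pi^F=\begin{cases}\Pi^FU_t,&e(t)\in F,\\ \Pi^FU_t+\Pi^{F\cup\{e(t)\}}C_t,&e(t)\notin F.\end{cases} \label{branch}
\end{equation}
Call a column \emph{heavy} for $D$ if $D$ is nonzero on more than $\rho w$ of its cells. For $Y\subseteq\Gamma_e$, let $Q_{e,Y}$ keep the terms in $h_e$ whose set of heavy columns is exactly $Y$. This projection does not depend on $a$, and $C_t=\sum_YC_tQ_{e(t),Y}$.

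Start from $\psi_0=\Pi^\emptyset\psi_0$ and apply Eq.~(\ref{branch}) repeatedly. Call each factor $C_tQ_{e(t),Y}$ an \emph{event}, and stop expanding a term at its $f$th event. A term is described by its \emph{history} $(t_1,Y_1),\dots,(t_u,Y_u)$, where $u\le f$ and the checks $e_i=e(t_i)$ are distinct. Let $F=\{e_1,\dots,e_u\}$. We obtain
\begin{equation}
\psi=\sum_{u<f}\Pi^F\phi+\sum_{u=f}U_N\cdots U_{t_f+1}\Pi^F\phi, \label{hist}
\end{equation}
where both sums run over histories. The vector $\phi$ is the evolution of $\psi_0$ with each $U_{t_i}$ replaced by its event. It runs up to time $N$ in the first sum and up to time $t_f$ in the second. There are at most $(N2^k)^u\le4^{ku}$ histories with $u$ events. The essential property is that $\phi$ and the norm $\|\cdot\|_F$ depend on $a$ only through the columns in $\Gamma(F)$.

\emph{The effect of one event.} Let $F_i=\{e_1,\dots,e_i\}$, and let $\phi_i^-$ and $\phi_i^+$ be the vectors just before and after event $i$. Since $r+1<k/2$, Lemma~\ref{four} gives
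\begin{equation}
\|\phi_i^+\|_{F_i}=\|\phi_i^+\|_{F_{i-1}}\le\|B_{e_i}Q_{e_i,Y_i}\phi_i^-\|_{F_{i-1}}. \label{event}
\end{equation}
The steps between events are unitary for each $H$, so they preserve all these norms. In particular $\|\phi\|_F\le1$.

Call a column of $\Gamma_{e_i}$ \emph{new} if it is not in $\Gamma(F_{i-1})$. Let $o_i$ count the columns of $\Gamma_{e_i}$ that are not new, and let $y_i$ count the new columns in $Y_i$. Fix $D$ with heavy set $Y_i$. For its $P_{e_i}$-weight to reach $r$, at least $r-o_i-y_i$ new columns outside $Y_i$ must have their planted cell in the support of $D$. This happens independently for these columns, each time with probability at most $\rho$. Neither $\phi_i^-$ nor $\|\cdot\|_{F_{i-1}}$ depends on the planted cells of new columns. Summing over $D$ by Parseval's identity, we get from Eq.~(\ref{event})
\begin{equation}
\E_a\|\phi_i^+\|_{F_i}^2\le2^k\rho^{\,r-o_i-y_i}\,\E_a\|\phi_i^-\|_{F_{i-1}}^2. \label{gain}
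\end{equation}
If the exponent of $\rho$ is not positive, this bound is trivial.

\emph{Histories with $f$ events.} Lemma~\ref{exp} gives $\sum_io_i\le b/8$. We claim that $\phi=0$ unless $\sum_iy_i\le q/(\rho w)$. To see this, resolve the identity over the queried cell at the start of each full query. This writes $\phi$ as a sum over sequences of at most $q$ cells. In each summand, every character present at any time is supported on the cells of the sequence. A nonzero summand therefore has more than $\rho w$ of these cells in each column counted by some $y_i$. These columns are distinct, which proves the claim.

We may thus assume $\sum_iy_i\le b/8$. Since $rf\ge3b/8$, multiplying Eqs.~(\ref{gain}) gives
\[
\E_a\|\phi\|_F^2\le2^b\rho^{b/8}=2^{-7b}.
\]
By Eq.~(\ref{transfer}) and the triangle inequality, the second sum in Eq.~(\ref{hist}) has norm at most $4^b2^{-7b/2}=2^{-3b/2}$ with respect to $(\E_a\|\cdot\|_*^2)^{1/2}$.

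\emph{Histories with fewer events.} Now $|\Gamma(F)|<b$, so a successful output contains at least $b$ planted cells outside the columns of $\Gamma(F)$. Those cells are independent of $\phi$ and of $\|\cdot\|_F$. A fixed list of at most $q$ cells contains $b$ of them with probability at most
\[
\frac{(q/w)^b}{b!}\le\Bigl(\frac{3q}{wb}\Bigr)^b\le\rho^b .
\]
Since $\Lambda$ commutes with $\Pi^F$, Eq.~(\ref{transfer}) gives $\E_a\|\Lambda\Pi^F\phi\|_*^2\le\rho^b$. There are at most $4^b$ such histories, so they contribute norm at most $2^{-30b}$.

Altogether $(\E_a\|\Lambda\psi\|_*^2)^{1/2}\le2^{-3b/2}+2^{-30b}\le2^{-b}$.
\end{proof}

\section{Applying the puzzles to public channel cryptography}

Let $\lambda\ge\log n$ be an integer, and set
\begin{gather*}
s=\lceil64\lambda/\log\Delta\rceil,\qquad w=\lfloor n/sk\rfloor,\\
g=k\lceil\log n\rceil+3\lambda,\qquad g_0=4s\lceil\log n\rceil+2\lambda .
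\end{gather*}
The field $H_0$ has $g_0+\kappa$ bits. For a set $J$ of columns, split the sum
\begin{equation}
\sum_{j\in J}H_0(a_j)=\bigl(\mathrm{tag}(J),\mathrm{key}(J)\bigr) \label{tag}
\end{equation}
into its first $g_0$ and last $\kappa$ bits. Call $J$ \emph{admissible} if it is the union of $s$ distinct checks. The protocol runs as follows.

\begin{enumerate}
\item Alice chooses and queries her planted cells. If two different admissible sets have the same tag, she sends an abort symbol. Otherwise she sends all the $\sigma_e$.
\item Bob chooses $s$ distinct checks uniformly and queries every cell in their union $J$. For each of these checks he finds all ways of picking one cell per column that satisfy Eq.~(\ref{check}). If some check has more than one solution, he sends an abort symbol.
\item Otherwise Bob knows $a_j$ for all $j\in J$. He sends $\mathrm{tag}(J)$ and outputs $\mathrm{key}(J)$.
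\item Alice finds the admissible set with this tag and outputs its key. After any abort, both parties output the all-zero key.
\end{enumerate}

Alice makes $m\le n$ queries and Bob at most $skw\le n$. The planted cells always solve each check, so the two outputs are always equal. The use of a public fallback key follows Mazor \cite{Mazor} and Ref.~\cite{BE}. Two different nonempty sets of cells have equal sums in a field of $g$ bits with probability $2^{-g}$. Hence, for $s\le n$, the probability of an abort is at most
\begin{equation}
M^{2s}2^{-g_0}+s\,w^k2^{-g}\le2\cdot4^{-\lambda}. \label{abort}
\end{equation}

\section{Security of the key exchange}

\begin{theorem}\label{sec}
There is an absolute constant $c>0$ with the following property. Let $2\le\Delta\le n$ and $\lambda\ge\log n$, and suppose that
\[
L=\lambda\,\frac{\log n}{\log\Delta}\le cn .
\]
For any key length, every quantum eavesdropper making $q\le cn^2/L$ queries against the protocol of Section IV has advantage at most $2^{-\lambda}$.
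\end{theorem}

\begin{proof}
We have $sk=O(L)$, $\lambda\le L$ and $b=\Theta(n)$. For small enough $c$ it follows that $sk\le b$, $4\lambda\le b$, $w\ge n/2sk$ and $q\le\rho wb/8$. So Lemma~\ref{few} applies, and Lemma~\ref{exp} gives $|J|\ge7sk/8$.

First ignore aborts and give Eve $\sigma$ together with the true pair $z$ of Eq.~(\ref{tag}). We compare this \emph{real} experiment with a \emph{null} experiment in which $z$ is uniform and independent of everything else. In both, $z$ is uniform and independent of $a$, $J$ and $H_1,\dots,H_\Delta$. Fix all of these, including $z$. Eve's state $\psi_t$ after $t$ queries is then the same function of $H_0$ in the two experiments. The only difference is that $H_0$ is uniform in the null experiment and conditioned on Eq.~(\ref{tag}) in the real one.

Apply Lemma~\ref{four} to $h=H_0$ with $P=\{a_j:j\in J\}$ and $r=3sk/8+1$. Note that $r+1<7sk/16\le|P|/2$. With $U_t$ now denoting a full query followed by Eve's unitary, the telescoping sum of the hybrid method \cite{BBBV} reads
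\[
\psi_q=\Pi\psi_q+\sum_{t=1}^qU_q\cdots U_{t+1}C_t\psi_{t-1}.
\]
Let $\epsilon_t$ be the null norm of the part of $\psi_{t-1}$ with weight at least $r$. By Lemma~\ref{four}, the $t$th summand has norm at most $\epsilon_t$ in both experiments, and the accepting part of $\Pi\psi_q$ has the same norm in both. The norms of the accepting parts of $\psi_q$ therefore differ by at most $2\sum_t\epsilon_t$, and the acceptance probabilities by at most $4\sum_t\epsilon_t$.

To bound $\E\,\epsilon_t^2$, consider the following algorithm with input $\sigma$. It draws $z$ itself, keeps $H_0$ in a register in uniform superposition, and runs Eve for $t-1$ queries. It then measures that register in the character basis and outputs the support of the result. The output has at most $q$ cells and is independent of Bob's checks. If $X$ is the set of columns whose planted cell is output, then
\[
\E\,\epsilon_t^2=\Pr\bigl[|X\cap J|\ge r\bigr].
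\]

By Lemma~\ref{few}, $|X|<2b$ except with probability $4^{-b}$. Assume this, and call a check \emph{exposed} if at least $k/4$ of its columns lie in $X$. There are fewer than $16f$ exposed checks. Otherwise $16f$ of them would cover at least $14b$ columns by Lemma~\ref{exp}, with at most $12b$ of these outside $X$. So the exposed fraction of all checks is below $16f/M\le\beta/\Delta$. The probability that at least $s/8$ of Bob's checks are exposed is thus at most $2^s(\beta/\Delta)^{s/8}\le\Delta^{-s/8}$. If fewer are exposed, then $|X\cap J|\le sk/8+sk/4<r$. Hence
\[
\E\,\epsilon_t\le2^{-b}+\Delta^{-s/16}\le2\cdot2^{-4\lambda}.
\]

Since $q\le n^2\le4^\lambda$, Eve distinguishes the real and null experiments with advantage at most $8\cdot4^{-\lambda}$. The same bound holds if the key in $z$ is first replaced by a uniform string, because she could make this replacement herself. Without aborts, her advantage against the key is therefore at most $16\cdot4^{-\lambda}$. By Eq.~(\ref{abort}), aborts add at most $4\cdot4^{-\lambda}$. The total is below $2^{-\lambda}$.
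\end{proof}

We now turn to attacks. A protocol is \emph{nonadaptive} if each party's set of queries is determined by that party's private coins. It may have any number of messages.

\begin{theorem}\label{att}
Consider a classical protocol with at most $n$ queries per party and any oracle output length. Suppose that either
(i) it is nonadaptive and the keys agree with probability at least $1/2$, or
(ii) it has two messages, the first from Alice, and the keys always agree.

(a) For every $1\le K\le n$, a classical eavesdropper with $17n^2/K$ queries outputs Bob's key with probability at least $2^{-2K-7}$.

(b) If $\kappa\ge\log n$, a quantum eavesdropper with $O(n^2/\log n)$ queries has advantage at least $1/7$.
\end{theorem}

Both parts come from one guessing procedure. It uses the familiar idea of learning the queries common to the two parties by simulation \cite{IR,BM,Sotakova,BKSY}, but stops long before they are likely to be known. In case (i), a \emph{run of Bob} means drawing fresh coins for him and querying the resulting set. In case (ii), it means executing Bob with fresh coins on Alice's actual message. An \emph{execution} consists of $H$ and the coins of the two real parties.

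\begin{lemma}\label{guess}
Let $\nu=\lceil n/K\rceil$. There is a classical guesser that performs $8\nu$ independent runs of Bob, and then uses further coins and at most $n$ queries, with the following property. If $\epsilon$ is the probability that it outputs Bob's key, conditioned on the execution, then $\Pr[\epsilon\ge2^{-2K-5}]\ge1/4$.
\end{lemma}

\begin{proof}
Let $S_A$ and $S_B$ be the query sets of the parties. In case (ii), $S_A$ includes only the queries made before Alice's message. Let $R$ be the set of points queried in the runs.

\emph{Covering the common queries.} Fix $H$ and Alice's coins. The real Bob and the runs then give independent, identically distributed subsets of $S_A$, namely the parts of $S_A$ that they query.

We use a counting argument in the style of Occam's razor \cite{Occam}. For any distribution on subsets of $S_A$, let $\mu(Z)$ be the probability that a sample lies in $Z$, and let $W$ be the union of $\nu$ samples. Then $\Pr[W=Z]\le\mu(Z)^\nu$, so $\E\,\mu(W)^{-\nu}\le2^n$. By Jensen's inequality, a further sample lies in $W$ with probability
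\begin{equation}
\E\,\mu(W)\ge2^{-n/\nu}\ge2^{-K}. \label{occam}
\end{equation}
Call Bob's coins \emph{bad} if the runs achieve $S_A\cap S_B\subseteq R$ with probability below $2^{-K-1}$. Suppose that bad coins had probability above $1/8$. A binomial median is at least the integer part of the mean, so with probability at least $1/2$ there would be $\nu$ or more runs with bad coins. Applying Eq.~(\ref{occam}) to the distribution conditioned on bad coins would then give an average covering probability of at least $2^{-K-1}$ over bad coins, a contradiction. So Bob's coins are bad with probability at most $1/8$.

\emph{The guess.} Let $G$ be the event that the keys agree and $S_A\cap S_B\subseteq R$. In each case we define a guess and a random variable $\alpha$. Given the execution and the runs, the guess is correct with probability at least $\alpha$, and
\begin{equation}
\E\bigl[\mathbf 1_G/\alpha\bigr]\le1. \label{alpha}
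\end{equation}

In case (i), let $V$ consist of the runs, their answers and the transcript. Consider a decoupled experiment in which Alice and Bob have oracles that coincide on $R$ and are independent elsewhere. On the event $S_A\cap S_B\subseteq R$, it gives $V$ and the two keys the same joint probabilities as the true experiment. In the decoupled experiment the keys are independent given $V$, because the parties' private data are independent given the runs and each message constrains only its sender. Let $p_A$ and $p_B$ be the conditional laws of the keys. The guesser samples from $p_A$, or outputs anything if $p_A$ is undefined. Let $\alpha$ be the value of $p_A$ at Bob's key. The left side of Eq.~(\ref{alpha}) is at most the decoupled expectation of
\[
\sum_{v:\,p_A(v)>0}\frac{p_A(v)p_B(v)}{p_A(v)}\le1 .
\]

In case (ii), let $V$ consist of Alice's message and the runs with their answers. The guesser samples Alice's coins and first-phase queries and answers from their law given $V$. Call the sampled query set $S_A'$. It overwrites $H$ on $S_A'$ with the sampled answers and completes the sampled Alice's computation on Bob's real reply. If $S_A'\cap S_B\subseteq R$, the overwritten oracle agrees with $H$ on $S_B$. The sampled Alice and the real Bob then form a valid execution, and perfect agreement makes the guess correct.

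Let $\alpha$ be the probability that $S_A'\cap S_B\subseteq R$, given $V$ and Bob's view. Replace Bob by a copy whose answers outside $R$ are fresh. Given $V$ and Alice's first-phase view, $H$ is uniform outside $S_A\cup R$, so the replacement changes no probabilities on $G$. After it, Bob and the real Alice are independent given $V$. The conditional probability of $S_A\cap S_B\subseteq R$ given $V$ and Bob's view is then exactly $\alpha$, which proves Eq.~(\ref{alpha}).

\emph{Conclusion.} Let $\mathcal B$ be the set of executions in which the keys agree, Bob's coins are not bad, and $\epsilon<2^{-2K-5}$. By the Cauchy--Schwarz inequality and Eq.~(\ref{alpha}),
\begin{align*}
4^{-K-1}\Pr[\mathcal B]^2&\le\Pr[\mathcal B\cap G]^2\le\E[\mathbf 1_{\mathcal B}\,\alpha]\\
&\le\E[\mathbf 1_{\mathcal B}\,\epsilon]\le2^{-2K-5}\Pr[\mathcal B].
\end{align*}
So $\Pr[\mathcal B]\le1/8$, and $\epsilon\ge2^{-2K-5}$ holds with probability at least $\frac12-\frac18-\frac18$.
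\end{proof}

\begin{proof}[Proof of Theorem~\ref{att}]
Part (a) follows from Lemma~\ref{guess}, since $8\nu n+n\le17n^2/K$.

For part (b), take $K=\frac18\log n$ and $\epsilon_0=2^{-2K-5}=n^{-1/4}/32$. We use the search algorithm of Magniez, Nayak, Roland and Santha \cite{MNRS}. For a reversible ergodic Markov chain with eigenvalue gap $\delta$, it performs $O(1)$ setups, $O(1/\sqrt{\delta\epsilon_0})$ updates and $O(1/\sqrt{\epsilon_0})$ tests for being marked. It finds a marked state with probability at least $2/3$ whenever the marked states have stationary probability at least $\epsilon_0$.

A state of our chain has $8\nu+1$ coordinates: the coins of each run, and the guesser's further coins. The oracle answers of the runs are stored with it. A step resamples one uniformly chosen coordinate, so $\delta=1/(8\nu+1)$. A state is marked if its guess equals the challenge, and Eve accepts if she finds a marked state. A setup costs $O(\nu n)$ queries, and an update or a test costs $O(n)$. The total is
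\[
O\bigl(\nu n+n^{1/8}\sqrt{\nu}\,n\bigr)=O(n^2/\log n).
\]
If the challenge is Bob's key, the marked states have probability $\epsilon$. By Lemma~\ref{guess}, Eve then accepts with probability at least $1/6$. If the challenge is uniform, she accepts only by finding it, and she accesses it only through $O(n^{1/8})$ equality tests in superposition. By the optimality of Grover's search \cite{BBBV}, this has probability $O(n^{1/4}2^{-\kappa})=o(1)$.
\end{proof}

\begin{corollary}
Let $3\le\lambda\le cn$ and $\kappa\ge\lambda+\log n$. In each of the classes (i) and (ii), the largest number of quantum queries against which an $n$-query protocol can keep the advantage at most $2^{-\lambda}$ is
\[
\Theta\Bigl(\frac{n^2}{\lambda+\log n}\Bigr).
\]
\end{corollary}

\begin{proof}
Our protocol belongs to both classes. Theorem~\ref{sec}, with $\Delta=n$ and security parameter $\max(\lambda,\lceil\log n\rceil)$, gives the lower bound. For $\lambda\le\log n$ the upper bound is Theorem~\ref{att}(b). For larger $\lambda$, use part (a) with $K=(\lambda-9)/2$ and accept if the guess equals the challenge. The advantage is at least $2^{2-\lambda}-2^{-\kappa}>2^{-\lambda}$.
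\end{proof}

\section{Discussion and conclusion}

The following points describe the costs and the scope of these results.

\begin{itemize}
\item Oracle answers have $O(\Delta\lambda\log n)+\kappa$ bits, and the transcript has $O(\Delta n\lambda)$ bits. For any fixed $\epsilon>0$, taking $\Delta=\lceil n^\epsilon\rceil$ already gives the optimal order. With $\Delta=2$ and $\lambda=\lceil\log n\rceil$, the answers have $O(\log^2n)+\kappa$ bits and the transcript $O(n\log n)$ bits. The protocol then tolerates $\Omega(n^2/\log^2n)$ queries, which still improves on Ref.~\cite{BE}.

\item As described, the parties decode by exhaustive search. Apart from the abort probability, the security proof does not depend on $g$ and $g_0$. One may therefore take $g=g_0=2n$ and let a party abort when the at most $n$ vectors of one of its decoding problems are linearly dependent. This has probability at most $(s+1)2^{-n}$, and Gaussian elimination then decodes in polynomial time. The gap proved here is nevertheless one in queries and not in running time, and the constant $c$ is very small.

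\item At constant advantage, Merkle's protocol resists $\Omega(n^2)$ classical queries. In classes (i) and (ii), quantum access is thus worth a factor $\Theta(\log n)$ at that level. For $\lambda\ge\log n$ it is worth only a constant factor, since the matching attack is classical.

\item Outside these two classes we have only the $O(n^2)$ attack of Ref.~\cite{BM}. For $\lambda=O(\log n)$, our protocol is within a factor $O(\log n)$ of that bound. Theorem~\ref{att}(b) is a distinguishing attack. It leaves open whether $\Omega(n^2)$ is attainable for very short keys, or against key recovery with constant probability.

\item The primitive is ideal throughout. We make no claim that the chaotic lattice of Ref.~\cite{WZGL}, or any other concrete function, behaves like a random oracle.
\end{itemize}

To conclude, overlapping checks give Merkle's puzzles perfect agreement in two messages and an indistinguishable key against $\Omega(n^2/(\lambda+\log n))$ quantum queries. Among nonadaptive protocols, and among two-message protocols that always agree, this order cannot be improved.

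\end{document}
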